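\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\LD}{\mathcal L_\partial}
\newcommand{\bm}{\mathbf m}
\newcommand{\bp}{\mathbf p}

\title[Translating lattice diagram polynomials]
{Translating lattice diagram polynomials\\ in one set of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_{\mu/ij}^0$ be the $Y$-free part of the span of the derivatives of the
lattice determinant of a partition with one hole. Aval, F.~Bergeron and
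N.~Bergeron found a basis of this space and derived from it a four term
recurrence for the graded character. We give a short, self-contained proof of
both results by adding the same quantity $z$ to all the $x$-variables. With $z$
an indeterminate, the proposed basis elements acquire distinct leading
monomials. With $z=1$, a count of monomials shows that they span.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a family of $\Sn$-modules modelled on the harmonic
polynomials of the symmetric group. For a polynomial or a set of polynomials
$F$, write $\LD[F]$ for the $\Q$-span of its partial derivatives of all orders,
including order zero. By a theorem of Steinberg, the harmonics are obtained by
taking for $F$ the Vandermonde determinant. The other members of the family
come from determinants with more general exponents.

A {\sl lattice diagram} is a finite set $D\subset\N\times\N$. Its {\sl cell}
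$(r,c)$ lies in row $r$ and column $c$. Rows are numbered upward and columns
rightward, both from $0$. We identify a partition
$\mu=(\mu_1\ge\mu_2\ge\cdots)$ with the diagram
$\{(r,c):0\le c<\mu_{r+1}\}$, and put $\mu!=\mu_1!\,\mu_2!\cdots$. A
{\sl corner} of $\mu$ is a cell whose removal leaves a partition. A
{\sl tableau} of shape $D$, where $|D|=n$, is a bijection
$T:D\to\{1,\dots,n\}$. It is {\sl standard} if it increases along rows and up
columns. With $X=x_1,\dots,x_n$ and $Y=y_1,\dots,y_n$, set
$$\Delta_D(X;Y)=\det\big\|x_s^{\,r}y_s^{\,c}\big\|_{1\le s\le n,\ (r,c)\in D},
\qquad M_D=\LD[\Delta_D].$$
The order of the cells affects only the sign of $\Delta_D$. Permuting the
pairs $(x_s,y_s)$ makes $M_D$ a bigraded $\Sn$-module. We write $H_D$ for its
Frobenius characteristic, in which $t$ records the degree in $X$ and $q$ the
degree in $Y$.

For a partition $\mu$, the module $M_\mu$ is due to Garsia and Haiman (see
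\cite{GH}), and Haiman \cite{H} proved that $H_\mu$ is the modified Macdonald
polynomial. Now let $\mu$ be a partition of $n+1$, and let $\mu/ij$ be its
diagram with a {\sl hole} at the cell $(i,j)$. The {\sl shadow} of $(i,j)$
consists of the cells $(r,c)\in\mu$ with $r\ge i$ and $c\ge j$. Throughout,
$\ell$ counts the cells of $\mu$ above $(i,j)$ in its column, and $a$ those to
its right in its row.

\begin{conj}[\cite{BBGHT}]\label{conj}
If $(i,j)\in\mu$ is not a corner, then
$$H_{\mu/ij}=\frac{t^\ell-q^{a+1}}{t^\ell-q^a}H_{\mu/i,j+1}
+\frac{t^{\ell+1}-q^{a}}{t^\ell-q^a}H_{\mu/i+1,j}
-\frac{t^{\ell+1}-q^{a+1}}{t^\ell-q^a}H_{\mu/i+1,j+1},$$
where a term whose hole lies outside $\mu$ is zero.
\end{conj}

Setting $q=0$ amounts to passing to the {\sl $Y$-free component}
$M_D^0=M_D\cap\Q[X]$, whose graded Frobenius characteristic we call $H_D^0$.
The main theorem of Aval, F.~Bergeron and N.~Bergeron \cite{ABB} gives an
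explicit basis of $M_{\mu/ij}^0$, of size
\begin{equation}\label{eq:d}
d_{\mu/ij}=\frac{n!}{\mu!}\sum_{r=i}^{i+\ell}\mu_{r+1},
\end{equation}
and the case $q=0$ of Conjecture~\ref{conj} is deduced from it. We reprove
these two statements as Theorems~\ref{thm:main} and~\ref{thm:rec}.

The hard part of the earlier proofs is the inequality
$\dim M_{\mu/ij}^0\le d_{\mu/ij}$. In \cite{ABB}, and in its extension
\cite{A} to several holes, it is obtained by orbit harmonics. One adjoins
further variables, compares the graded vanishing ideals of two finite sets of
points, and applies the theorem of Garsia and Haiman that one of these ideals
annihilates $\Delta_\mu$. The dimension for a partition without a hole is a
separate input, going back to \cite{GP}. Another proof, by Aval and
N.~Bergeron \cite{AB}, builds on Tanisaki's generators to present the
annihilator of $M_{\mu/ij}^0$, and then runs a reduction algorithm.

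Here the inequality is a count of monomials. The space $M_{\mu/ij}^0$ is
generated under differentiation by homogeneous polynomials whose translates by
$(1,\dots,1)$ involve at most $d_{\mu/ij}$ monomials in all, and a few lines of
linear algebra (Lemma~\ref{lem:count}) turn this into the bound. The same
translation formula gives the independence of the basis and the recurrence. No
ideals occur, the case without a hole is included, and the proofs use no
result from the papers cited. Ingredients borrowed from earlier work are
credited, and proved, where they appear; see also Remark~\ref{rem:credit}.

\section{The basis of $M_\nu^0$}

Let $T$ be a tableau of shape $D$, and let $(r_s,c_s)$ be the cell containing
$s$. Put $X_T=\prod_s x_s^{r_s}$ and $Y_T=\prod_s y_s^{c_s}$. The {\sl Garnir
polynomial} of $T$ is the homogeneous polynomial
$$\Delta_T(X)=\prod_C\det\big\|x_s^{\,r_{s'}}\big\|_{s,s'\in C},$$
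where $C$ runs over the sets of entries of the columns of $T$. It is the signed
sum of the monomials $X_R$ over the tableaux $R$ obtained from $T$ by permuting
entries within columns. Grouping the terms of $\Delta_D=\sum_R\pm X_RY_R$
therefore shows that
\begin{equation}\label{eq:coeff}
\text{the coefficient of $Y_T$ in $\Delta_D$ is $\pm\Delta_T$.}
\end{equation}
For $\bm\in\N^n$ we abbreviate $X^\bm=\prod_s x_s^{m_s}$ and
$\partial_X^\bm=\prod_s\partial_{x_s}^{m_s}$. The next fact is standard.

\begin{lem}\label{lem:garnir}
$M_D^0=\LD[\,\Delta_T: T\text{ a tableau of shape }D\,]$.
\end{lem}

\begin{proof}
Since $\Delta_D$ is homogeneous in $Y$, the space $M_D^0$ is spanned by the
derivatives $\partial_X^\bm\partial_Y^\bp\Delta_D$ for which
$p_1+\dots+p_n=\deg_Y\Delta_D$. For such $\bp$, the operator $\partial_Y^\bp$
extracts the coefficient of $Y^\bp$, up to a nonzero factor. Now apply
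\eqref{eq:coeff}.
\end{proof}

For a partition $\lambda$, let $\alpha_\lambda(v)$ be the number of rows of
length $v+1$. If $(h,v)$ is a corner, these are the rows $r$ with
\begin{equation}\label{eq:rows}
h-\alpha_\lambda(v)<r\le h,
\end{equation}
and we say that they {\sl belong} to $(h,v)$. Each nonempty row $r$ belongs to
exactly one corner. Let $\lambda^{(r)}$ be $\lambda$ with that corner removed,
so that
\begin{equation}\label{eq:fact}
\lambda^{(r)}!=\lambda!/\lambda_{r+1}.
\end{equation}

Let $\nu$ be a partition of $n$ and $T$ a standard tableau of shape $\nu$. Set
$\alpha_T(s)=\alpha_\lambda(c_s)$, where $\lambda$ is the shape occupied by
$1,\dots,s$. This is the statistic of \cite{ABB}: it equals $r_s-r_k$ if $k$ is
the largest entry less than $s$ in column $c_s+1$, and $r_s+1$ if that column
has no entry less than $s$. Define
\begin{align*}
\PP_\nu&=\{(T,\bm): T\text{ standard of shape }\nu,\
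          0\le m_s<\alpha_T(s)\text{ for all }s\},\\
\B_\nu&=\{\partial_X^\bm\Delta_T:(T,\bm)\in\PP_\nu\}.
\end{align*}
Leading monomials always refer to the lexicographic order with
$z>x_n>\dots>x_1$, where $z$ is an extra variable needed in the next section.
The following induction is essentially the one in \cite[Section~2]{ABB}.

\begin{prop}\label{prop:lead}
The set $\PP_\nu$ has $n!/\nu!$ elements. The polynomials
$\partial_X^\bm\Delta_T$ that it indexes are nonzero and have pairwise distinct
leading monomials.
\end{prop}

\begin{proof}
For $T$ standard, $\Delta_T$ is the product of the differences $x_s-x_{s'}$
with $s'<s$ in the same column, so its leading monomial is $X_T$. As
$m_s<\alpha_T(s)\le r_s+1$, the monomial $X^\bm$ divides $X_T$, and
$\partial_X^\bm\Delta_T$ has leading monomial $X_T/X^\bm$.

We use induction on $n$, the case $n=0$ being trivial. The entry $n$ occupies a
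corner $(h,v)$, and the exponent of $x_n$ in $X_T/X^\bm$ is $r=h-m_n$. By
\eqref{eq:rows}, the condition on $m_n$ says exactly that row $r$ belongs to
$(h,v)$. So $r$ may be any nonempty row, and it determines both $m_n$ and the
position of $n$. Deleting $n$ from $T$ and $m_n$ from $\bm$ is a bijection from
the pairs with a given $r$ onto $\PP_{\nu^{(r)}}$, and it divides $X_T/X^\bm$
by $x_n^r$. Hence the monomials are distinct, and by \eqref{eq:fact} their
number is
$$\sum_r\frac{(n-1)!}{\nu^{(r)}!}=\frac{(n-1)!}{\nu!}\sum_r\nu_{r+1}
=\frac{n!}{\nu!}.$$
\end{proof}

\begin{thm}[{\cite[Theorem~2.3]{ABB}}]\label{thm:nu}
The set $\B_\nu$ is a basis of $M_\nu^0$.
\end{thm}

This will come out as a special case of Theorem~\ref{thm:main}, and it is not
used before Section~\ref{sec:rec}.

\section{The basis of $M_{\mu/ij}^0$}

Fix a partition $\mu$ of $n+1$ and a cell $(i,j)\in\mu$. Let $(h,v)$ be a
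corner of $\mu$, let $\nu=\mu/hv$, and let $0\le u\le h$. From a tableau $T$ of
shape $\nu$ we get a tableau $T{\uparrow}_{uv}$ of shape $\mu/uv$ by raising one
step the entries of column $v$ that lie in rows $u,\dots,h-1$. Following
\cite{ABB}, put
$$\A_{uv}=\{\partial_X^\bm\Delta_{T\uparrow_{uv}}:(T,\bm)\in\PP_\nu\}$$
and
\begin{equation}\label{eq:B}
\B_{\mu/ij}=\bigcup_{(h,v)}\ \bigcup_{u=i}^{\min(i+\alpha_\mu(v)-1,\,h)}\A_{uv},
\end{equation}
where $(h,v)$ runs over the corners in the shadow of
$(i,j)$.\footnote{Section~3 of \cite{ABB} prints $m_s\le\alpha_T(s)$. The strict
inequality of its Theorem~2.3 is meant, since otherwise the set could contain
$0$.}

\begin{thm}[{\cite[Theorem~3.1]{ABB}}]\label{thm:main}
The set $\B_{\mu/ij}$ is a basis of $M_{\mu/ij}^0$, and it has $d_{\mu/ij}$
elements.
\end{thm}

We show in this section that $\B_{\mu/ij}$ consists of $d_{\mu/ij}$ independent
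elements of $M_{\mu/ij}^0$. The matching upper bound is in
Section~\ref{sec:bound}. We begin with the rule of
\cite[Proposition~I.2]{BBGHT} for moving the hole.

\begin{lem}\label{lem:hole}
Let $(u,v)\in\mu$ and $(\beta,\gamma)\in\N^2\setminus\{(0,0)\}$. Then
$\sum_s\partial_{x_s}^\beta\partial_{y_s}^\gamma\,\Delta_{\mu/uv}$ is a nonzero
multiple of $\Delta_{\mu/u+\beta,v+\gamma}$ if $(u+\beta,v+\gamma)\in\mu$, and
is zero otherwise.
\end{lem}

\begin{proof}
The result is the sum, over the cells $(r,c)$ of $\mu/uv$, of the determinant in
which the function $x^ry^c$ is replaced by
$\partial_x^\beta\partial_y^\gamma(x^ry^c)$. This derivative vanishes unless
$r\ge\beta$ and $c\ge\gamma$. In that case it is a nonzero multiple of the
monomial of the cell $(r-\beta,c-\gamma)$, which is another cell of $\mu$. The
determinant then has two proportional columns, unless that cell is the hole
$(u,v)$.
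\end{proof}

Write $X+z$ for $x_1+z,\dots,x_n+z$. Everything that follows rests on the next
formula.

\begin{lem}\label{lem:translate}
Let $R$ be a tableau of shape $\mu/uv$, and let $(h,v)$ be the top cell of
column $v$ of $\mu$. For $u\le w\le h$, let $R_w$ be the tableau of shape
$\mu/wv$ whose columns, read upward, are those of $R$. Then, for some nonzero
constants $\kappa_w$,
\begin{equation}\label{eq:translate}
\Delta_R(X+z)=\sum_{w=u}^{h}\kappa_w\,z^{w-u}\,\Delta_{R_w}(X).
\end{equation}
\end{lem}

\begin{proof}
With $D_X=\sum_s\partial_{x_s}$, Taylor's formula gives
$$\Delta_{\mu/uv}(X+z;Y)=\sum_{k\ge0}\frac{z^k}{k!}\,D_X^k\,\Delta_{\mu/uv}(X;Y).$$
By Lemma~\ref{lem:hole}, $D_X^k\Delta_{\mu/uv}$ is a nonzero multiple of
$\Delta_{\mu/u+k,v}$ for $k\le h-u$, and is zero for larger $k$. Take the
coefficient of $Y_R=Y_{R_w}$ on both sides, using \eqref{eq:coeff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
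Every cell $(u,v)$ occurring in \eqref{eq:B} is in the shadow of $(i,j)$. So
Lemmas~\ref{lem:garnir} and~\ref{lem:hole} give
$\A_{uv}\subseteq M_{\mu/uv}^0\subseteq M_{\mu/ij}^0$.

Give the block $\A_{uv}$ the label $k=h-u$. The bounds on $u$ in \eqref{eq:B}
become
$$k\ge0\qquad\text{and}\qquad h-\alpha_\mu(v)<i+k\le h,$$
and the second condition says that row $i+k$ belongs to $(h,v)$. A row $r\ge i$
belongs to a corner in the shadow exactly when its length exceeds $j$, that is,
when $r\le i+\ell$. Thus the labels are $0,1,\dots,\ell$, each used once. We
write $\A^{(k)}$ for the block labelled $k$. It is indexed by
$\PP_{\mu^{(i+k)}}$.

Let $f=\partial_X^\bm\Delta_{T\uparrow_{uv}}\in\A^{(k)}$. Apply $\partial_X^\bm$
to \eqref{eq:translate} with $R=T{\uparrow}_{uv}$, for which $R_h=T$. We get
\begin{equation}\label{eq:top}
f(X+z)=\kappa_h\,z^k\,\partial_X^\bm\Delta_T(X)
       +(\text{terms of lower degree in }z).
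\end{equation}
By Proposition~\ref{prop:lead}, the leading monomial of $f(X+z)$ determines
first $k$ and then $(T,\bm)$. The translates of the polynomials listed in
\eqref{eq:B} thus have distinct leading monomials, so these polynomials are
linearly independent. Their number is $\sum_{k=0}^\ell n!/\mu^{(i+k)}!$, which
equals $d_{\mu/ij}$ by \eqref{eq:fact}. By Theorem~\ref{thm:bound} below, they
span $M_{\mu/ij}^0$.
\end{proof}

Any partition $\nu$ can be written as $\mu/ij$ with $(i,j)$ a corner of $\mu$.
Then \eqref{eq:B} reduces to $\A_{ij}=\B_\nu$, and we obtain
Theorem~\ref{thm:nu}.

\section{Bounding the dimension of $M_{\mu/ij}^0$}\label{sec:bound}

\begin{thm}[{\cite[Theorem~4.1]{ABB}}]\label{thm:bound}
We have $\dim M_{\mu/ij}^0\le d_{\mu/ij}$.
\end{thm}

We deduce this from a statement about arbitrary homogeneous polynomials.

\begin{lem}\label{lem:count}
Let $F\subset\Q[X]$ be a set of homogeneous polynomials. If the translates
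$f(X+1)$, for $f\in F$, involve $N$ distinct monomials in all, then
$\dim\LD[F]\le N$.
\end{lem}

\begin{proof}
Let $V$ be the span of the $N$ products $\prod_s(x_s-1)^{p_s}$, where $X^\bp$
runs over these monomials. Then $F\subseteq V$. Each product is an eigenvector
of each of the operators
$$\theta_s=(1-x_s)\,\partial_{x_s},$$
so $V$ contains $\theta^\bm f=\theta_1^{m_1}\cdots\theta_n^{m_n}f$ for all
$f\in F$ and $\bm\in\N^n$. Since $\partial_{x_s}$ lowers the degree and
$x_s\partial_{x_s}$ preserves it, and since $f$ is homogeneous,
$$\theta^\bm f=\partial_X^\bm f+(\text{terms of higher degree})$$
whenever $\partial_X^\bm f\ne0$.

Choose a basis of $\LD[F]$ among the homogeneous polynomials $\partial_X^\bm f$.
The corresponding elements $\theta^\bm f$ of $V$ are independent. Indeed, given
a nontrivial relation among them, let $e$ be the least degree of a basis element
whose coefficient is nonzero. The degree $e$ part of the relation would be a
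nontrivial relation among basis elements. Hence $\dim\LD[F]\le\dim V=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $F$ be the set of Garnir polynomials of shape $\mu/ij$, so that
$M_{\mu/ij}^0=\LD[F]$ by Lemma~\ref{lem:garnir}. By \eqref{eq:translate} with
$z=1$, every monomial of their translates has the form $X_R$, with $R$ a tableau
of shape $\mu/rj$ for some $i\le r\le i+\ell$. The monomial $X_R$ records only
how $1,\dots,n$ are distributed among the rows of $\mu/rj$. For a given $r$, the
number of distributions is the multinomial coefficient $n!\,\mu_{r+1}/\mu!$.
These numbers add up to $d_{\mu/ij}$, and Lemma~\ref{lem:count} applies.
\end{proof}

For example, take $\mu=(2,2)$ and $(i,j)=(0,0)$. The two blocks are
$$\A^{(0)}=\{x_3-x_1,\ x_2-x_1,\ 1\},\qquad
\A^{(1)}=\{x_2(x_3-x_1),\ x_3(x_2-x_1),\ x_3\},$$
and their translates by $z$ have leading monomials
$x_3,\,x_2,\,1,\,zx_3,\,zx_2,\,z$. The Garnir polynomials are the images of
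$x_1(x_3-x_2)$ under $\mathcal S_3$. Their translates by $1$, such as
$(x_1+1)(x_3-x_2)$, involve only the six monomials
$x_1,\,x_2,\,x_3,\,x_1x_2,\,x_1x_3,\,x_2x_3$. So the dimension is $6$.

\section{The four term recurrence}\label{sec:rec}

We now prove Conjecture~\ref{conj} at $q=0$, together with a closed form for its
solution. As before, a term whose hole lies outside $\mu$ is zero.

\begin{thm}\label{thm:rec}
For every cell $(i,j)\in\mu$,
\begin{equation}\label{eq:closed}
H_{\mu/ij}^0=\sum_{k=0}^{\ell}t^k\,H_{\mu^{(i+k)}}^0 .
\end{equation}
Consequently:
\begin{itemize}
\item if $a>0$, then
$H_{\mu/ij}^0=H_{\mu/i,j+1}^0+t\,H_{\mu/i+1,j}^0-t\,H_{\mu/i+1,j+1}^0$;
\smallskip
\item if $a=0$ and $\ell>0$, then
$H_{\mu/ij}^0=\dfrac{t^{\ell+1}-1}{t^\ell-1}\,H_{\mu/i+1,j}^0$;
\smallskip
\item if $a=\ell=0$, then $H_{\mu/ij}^0=H_\nu^0$ for the partition $\nu=\mu/ij$.
\end{itemize}
\end{thm}

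The three cases make up \cite[Theorem~5.1]{ABB}, where the hole $(i+1,j)$ in the
case $a=0$, $\ell>0$ is misprinted as $(i,j+1)$.

\begin{proof}
Filter $M_{\mu/ij}^0$ by the graded submodules
$$W_k=\{f\in M_{\mu/ij}^0:\deg_z f(X+z)\le k\},\qquad W_{-1}=0.$$
The translates of the basis elements have distinct leading monomials, so the
greatest of those occurring in a linear combination cannot cancel. By
\eqref{eq:top}, $W_k$ therefore has the basis $\A^{(0)}\cup\dots\cup\A^{(k)}$ for
$0\le k\le\ell$. In particular $W_\ell=M_{\mu/ij}^0$.

Send $f\in W_k$ to the coefficient of $z^k$ in $f(X+z)$. This map commutes with
$\Sn$, lowers degrees by $k$, and has kernel $W_{k-1}$. By \eqref{eq:top} its
image is the span of $\B_{\mu^{(i+k)}}$, which is $M_{\mu^{(i+k)}}^0$ by
Theorem~\ref{thm:nu}. So $W_k/W_{k-1}$ has characteristic
$t^kH_{\mu^{(i+k)}}^0$, and \eqref{eq:closed} follows.

By \eqref{eq:closed}, the difference
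$$H_{\mu/ij}^0-t\,H_{\mu/i+1,j}^0=H_{\mu^{(i)}}^0$$
is the same for all cells $(i,j)$ of row $i$. If $a>0$, comparing $(i,j)$ with
$(i,j+1)$ gives the first case. If $a=0$, the rows $i,\dots,i+\ell$ belong to a
single corner. With $\nu=\mu^{(i)}$, we then have
$H_{\mu/ij}^0=(1+\dots+t^\ell)H_\nu^0$ and, when $\ell>0$,
$H_{\mu/i+1,j}^0=(1+\dots+t^{\ell-1})H_\nu^0$. This gives the other two cases.
\end{proof}

\section{Remarks}

\begin{rem}\label{rem:credit}
The principle behind Lemma~\ref{lem:count} is known. Under the substitution
$1-x_s=e^{-\xi_s}$, the space $V$ becomes a space of exponentials and $\theta_s$
becomes $\partial_{\xi_s}$. De Boor and Ron \cite{dBR} showed that the lowest
degree terms of such a space span a space of the same dimension that is closed
under differentiation. Their construction is dual to the orbit harmonics of
\cite{GP,GH}. Derivatives are also used to study translates of polynomials with
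few monomials in algebraic complexity; see Forbes \cite{F}. For partition
shapes, the translation invariance of Garnir polynomials is classical; see for
instance \cite[Section~5.3]{V}. Finally, the filtration $W_k$ is dual to the
filtration by powers of $x_1+\dots+x_n$ in \cite{AB}, and \eqref{eq:top} replaces
the descending induction with $D_X$ in \cite{ABB}. Our contribution is the
observation that \eqref{eq:translate} yields the sharp upper bound directly, so
that one formula proves the whole theorem.
\end{rem}

\begin{rem}
The monomials counted in Section~\ref{sec:bound} also describe the ungraded
module. The corresponding space $V$ is the direct sum of the Young permutation
modules of types $\mu^{(i)},\dots,\mu^{(i+\ell)}$. Filter it by the order of
vanishing at the origin. The associated graded module is the span of the lowest
homogeneous components of the elements of $V$. It contains $M_{\mu/ij}^0$ and has
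dimension $d_{\mu/ij}$, so it equals $M_{\mu/ij}^0$. By complete reducibility,
$M_{\mu/ij}^0\cong V$.
\end{rem}

\begin{rem}
The count works equally well for several holes. Let $\mu$ be a partition of
$n+k$, and let $M$ be the sum of the spaces $M_D^0$ over all diagrams $D$ obtained
by deleting $k$ cells of the shadow of $(i,j)$. The proof of
Lemma~\ref{lem:hole} shows that $D_X$ only moves holes upward within $\mu$.
Hence the span of the Garnir polynomials of these shapes is stable under
$X\mapsto X+1$, and Lemma~\ref{lem:count} gives
$$\dim M\le\sum_{(k_r)}\frac{n!}{\prod_r(\mu_{r+1}-k_r)!}.$$
Here the $k_r$ are nonnegative integers with sum $k$, and $k_r$ is at most the
number of cells of the shadow in row $r$. The right side is the size of the
basis of $M$ constructed by Aval \cite{A}, so this also proves the upper bound in
his theorem.
\end{rem}

\begin{thebibliography}{99}

\bibitem{A} J.-C.~Aval, {\sl On certain spaces of lattice diagram polynomials},
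Discrete Math. {\bf 256} (2002), 557--575; arXiv:0711.0900.

\bibitem{ABB} J.-C.~Aval, F.~Bergeron and N.~Bergeron, {\sl Lattice diagram
polynomials in one set of variables}, arXiv:math/0103181 (2001).

\bibitem{AB} J.-C.~Aval and N.~Bergeron, {\sl Vanishing ideals of lattice
diagram determinants}, J. Combin. Theory Ser. A {\bf 99} (2002), 244--260;
arXiv:math/0107155.

\bibitem{BBGHT} F.~Bergeron, N.~Bergeron, A.~M.~Garsia, M.~Haiman and G.~Tesler,
{\sl Lattice diagram polynomials and extended Pieri rules}, Adv. Math. {\bf 142}
(1999), 244--334.

\bibitem{dBR} C.~de Boor and A.~Ron, {\sl On multivariate polynomial
interpolation}, Constr. Approx. {\bf 6} (1990), 287--302.

\bibitem{F} M.~A.~Forbes, {\sl Deterministic divisibility testing via shifted
partial derivatives}, Proc. 56th IEEE Symposium on Foundations of Computer
Science (2015), 451--465.

\bibitem{GH} A.~M.~Garsia and M.~Haiman, {\sl Some natural bigraded
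$S_n$-modules and $q,t$-Kostka coefficients}, Electron. J. Combin. {\bf 3}
(1996), no.~2, R24.

\bibitem{GP} A.~M.~Garsia and C.~Procesi, {\sl On certain graded $S_n$-modules
and the $q$-Kostka polynomials}, Adv. Math. {\bf 94} (1992), 82--138.

\bibitem{H} M.~Haiman, {\sl Hilbert schemes, polygraphs and the Macdonald
positivity conjecture}, J. Amer. Math. Soc. {\bf 14} (2001), 941--1006.

\bibitem{V} A.~M.~Vershik, {\sl A new approach to the representation theory of
the symmetric groups, III: Induced representations and the Frobenius--Young
correspondence}, arXiv:math/0609258 (2006).

\end{thebibliography}

\end{document}
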